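\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=1 in, bottom=1 in, left=1 in, right=1 in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\p{\partial} \def\ol{\overline} \def\O{\Omega} \def\R{\mathbb{R}}
\def\be{\begin{equation}} \def\ee{\end{equation}}

\title{Lower bounds for the blow-up time under local nonlinear boundary conditions via an explicit supersolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T^*$ be the blow-up time of a positive solution of $u_t=\Delta u$ in a bounded $C^2$ domain $\O\subset\R^N$, whose boundary flux is $u^q$ ($q>1$) on a portion $\Gamma_1$ of $\p\O$ and zero elsewhere. For convex $\O$ and every $\alpha\in[0,\frac1{N-1})$, Yang and Zhou proved a lower bound for $T^*$ of order $|\Gamma_1|^{-\alpha}$, with explicit dependence on $q$ and on the maximum of the initial data. We prove their theorem by comparing $u$ with one explicit function. The argument uses no heat kernel, representation formula or iteration in time, and it does not need convexity. A small modification gives the optimal order $|\Gamma_1|^{-1}$ as $|\Gamma_1|\to0^+$ in every dimension $N\ge2$.
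\end{abstract}

\section{Introduction}
\subsection{Problem and Results}
Let $\O\subset\R^N$ ($N\ge2$) be a bounded open set of class $C^2$, with exterior unit normal $n$. Its boundary is divided into disjoint relatively open sets $\Gamma_1\neq\emptyset$ and $\Gamma_2$, together with their common $C^1$ boundary $\widetilde\Gamma$. We write $|\cdot|$ for the surface area of a subset of $\p\O$. Since $\widetilde\Gamma$ has area zero, $|\ol\Gamma_1|=|\Gamma_1|>0$. The problem under consideration is
\be\label{Prob}
\left\{\begin{array}{lll}
u_t=\Delta u &\text{in}& \O\times(0,T],\\
\p_n u=u^q &\text{on}& \Gamma_1\times(0,T],\\
\p_n u=0 &\text{on}& \Gamma_2\times(0,T],\\
u(\cdot,0)=u_0 &\text{in}& \O,
\end{array}\right.\ee
under the hypotheses
\be\label{data}
q>1,\qquad u_0\in C^1(\ol\O),\qquad u_0\ge0,\qquad M_0:=\max_{\ol\O}u_0>0.\ee
For any $v\in C(\ol\O)$ and $x\in\p\O$ we set
\be\label{normal}
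\p_nv(x)=\liminf_{h\to0^+}\frac{v(x)-v(x-hn(x))}{h}.\ee
For a solution of (\ref{Prob}) this is required to be a limit. The indicator function of $\ol\Gamma_1$ is denoted by $\chi$. The letters $C$, $C_i$ and $c$ stand for positive constants, and $C$ may change from line to line.

We use the notion of solution from \cite{YZ16,YZ1611}, which includes the condition $\p_nu=\frac12u^q$ on $\widetilde\Gamma$. By Theorems 1.3 and 1.4 of \cite{YZ16}, the maximal existence time $T^*$ is positive and finite, and there is a unique maximal solution $u\in C^{2,1}(\O\times(0,T^*))\cap C(\ol\O\times[0,T^*))$. This solution is nonnegative and unbounded. These facts, which identify $T^*$ as the blow-up time, are the only results about (\ref{Prob}) that our proofs use. The boundary conditions will enter only through the inequality
\be\label{bc}
\p_nu\le\chi\,u^q\quad\text{on }\p\O\times(0,T^*).\ee

Our main purpose is to give a short proof of the following statement. For convex $\O$, it is the main theorem of Yang and Zhou \cite[Theorem 1.1]{YZ1611}.

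\begin{theorem}\label{main}
Under (\ref{data}), for each $\alpha\in[0,\frac1{N-1})$ there is a constant $C=C(N,\O,\alpha)$ for which
\be\label{bound}
T^*\ge\frac{C}{(q-1)M_0^{q-1}|\Gamma_1|^\alpha}
\bigg(\min\bigg\{1,\frac1{qM_0^{q-1}|\Gamma_1|^\alpha}\bigg\}\bigg)^{\frac{1+(N-1)\alpha}{1-(N-1)\alpha}}.\ee
The case $\alpha=0$ reads
\[T^*\ge\frac{C(N,\O)}{(q-1)M_0^{q-1}}\min\bigg\{1,\frac1{qM_0^{q-1}}\bigg\}.\]
\end{theorem}

The same two lemmas give a second result, which is not needed for the first. Put
\[\omega=|\Gamma_1|^{\frac1{N-1}}\quad\text{if }N\ge3,\qquad
\omega=|\Gamma_1|\ln\big(1+|\Gamma_1|^{-1}\big)\quad\text{if }N=2.\]

\begin{theorem}\label{sharp}
Under (\ref{data}), there are constants $c=c(N,\O)$ and $C=C(N,\O)$ such that
\[T^*\ge\frac{C}{(q-1)M_0^{q-1}|\Gamma_1|}\qquad\text{whenever}\quad qM_0^{q-1}\omega\le c.\]
\end{theorem}

\begin{remark}
When $\min_{\ol\O}u_0>0$, Theorem 1.4 of \cite{YZ16} gives
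\be\label{upper}
T^*\le\frac1{(q-1)|\Gamma_1|}\int_\O u_0^{1-q}\,dx.\ee
Hence, for such $u_0$ and with $\O$, $q$, $u_0$ fixed, $T^*$ has exactly the order $|\Gamma_1|^{-1}$ as $|\Gamma_1|\to0^+$.
\end{remark}

\subsection{Historical Works}
\subsubsection{Nonlinear flux on the whole boundary}
For $\Gamma_1=\p\O$, finite-time blowup was studied by Levine and Payne \cite{LP74}, Walter \cite{Wal75}, and Rial and Rossi \cite{RR97}, among others. Walter's paper already works with comparison functions, as we do. Payne and Schaefer \cite{PS09} bounded $T^*$ from below on convex domains through a differential inequality for an integral of a power of $u$. The book \cite{QS07} gives further background.

\subsubsection{Nonlinear flux on a part of the boundary}
Problem (\ref{Prob}) is the subject of a series of papers by Yang and Zhou. The lower bound in \cite{YZ16} grows like a power of $\ln(|\Gamma_1|^{-1})$. For convex domains, they proved (\ref{bound}) in \cite{YZ1611}, and in \cite{YZ18} they proved
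\be\label{old}
T^*\ge\frac{C}{(q-1)M_0^{q-1}\omega}\qquad\text{whenever}\quad qM_0^{q-1}\omega\le c.\ee
They extended (\ref{old}) to all $C^2$ domains in \cite{YZ19}. The sharp order in $|\Gamma_1|$ for $N\ge3$ is recorded as an open question in \cite[Section 1.1]{YZ1910}.

\subsection{Comparison}
\subsubsection{Methods}
The closest arguments known to us are those of \cite{YZ1611,YZ18,YZ19}. Each starts from an integral representation of $u$, which takes some work to justify because $u$ is not $C^1$ up to the boundary. In \cite{YZ1611,YZ18} the representation contains a double-layer term, and convexity supplies its sign. In \cite{YZ19} that term is avoided by using the Neumann heat kernel, whose existence and Gaussian upper bound must then be imported. In all three papers the representation controls $\max u$ over short time intervals, and a discrete scheme adds these intervals up.

Here $u$ is never integrated. It is examined at a single point, where it would first touch a supersolution. One supersolution serves for the whole time interval, so there are no steps to construct or count, and its properties are checked by calculus.

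The ingredients are classical in kind. Supersolutions of the form $e^{\lambda t}v(x)$ are standard for Robin conditions. Inequality (\ref{flux}) below is a crude one-sided form of the jump relation for single-layer potentials \cite[Chapter 3]{Fol95}, and we prove it directly. Estimating a potential by the mass of balls is a familiar device (see e.g.\ \cite{Hed72}), and (\ref{size}) plays the part of the H\"older estimate in \cite[Lemma 2.3]{YZ1611}. Our contribution is the choice of supersolution that combines these ingredients.

\subsubsection{Results}
Theorem \ref{main} has the same range of $\alpha$ and the same dependence on $q$, $M_0$ and $|\Gamma_1|$ as the theorem in \cite{YZ1611}, and it does not assume convexity. Theorem \ref{sharp} has the same form of hypothesis as (\ref{old}), and it replaces $\omega$ by $|\Gamma_1|$ in the conclusion. To our knowledge this improvement is new.

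\subsection{Future Works}
Theorem \ref{sharp} and (\ref{upper}) determine the order of $T^*$, but not the constant. We have not addressed whether $|\Gamma_1|\,T^*$ has a limit as $|\Gamma_1|\to0^+$. Our supersolution also relies on the interior ball condition, so domains with corners would call for a different one.

\subsection{Organization}
Section \ref{Sec pre} contains a comparison lemma and the estimates for a potential. Section \ref{Sec proof} explains how they fit together and deduces the two theorems.

\section{Preliminary results}\label{Sec pre}
The first lemma reduces the estimate of $T^*$ to the choice of a function of $x$ alone. From now on,
\[b=e^2M_0^{q-1}.\]

\begin{lemma}\label{comparison}
Suppose that $\lambda>0$ and $\phi\in C^2(\O)\cap C(\ol\O)$ satisfy
\[0<\phi\le\frac1{qb}\ \text{ on }\ol\O,\qquad
\Delta\phi\le\lambda\ \text{ in }\O,\qquad
\p_n\phi>\chi\ \text{ on }\p\O.\]
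Then $T^*>\dfrac1{(q-1)b\lambda}$.
\end{lemma}

\begin{proof}
Suppose instead that $(q-1)b\lambda T^*\le1$, and let
\be\label{U}
U(x,t)=M_0e^{b\lambda t}\big(1+b\phi(x)\big).\ee
In $\O\times(0,T^*)$ we have
\be\label{inside}
U_t-\Delta U=bM_0e^{b\lambda t}\,(\lambda+b\lambda\phi-\Delta\phi)>0.\ee
For $t<T^*$, both $e^{(q-1)b\lambda t}$ and $(1+b\phi)^q$ are at most $e$, so $U^q\le bM_0e^{b\lambda t}$. Thus on $\p\O\times(0,T^*)$,
\be\label{outside}
\p_nU=bM_0e^{b\lambda t}\,\p_n\phi>\chi\,U^q.\ee
Initially $u<U$ on $\ol\O$. Since $U$ is bounded on $\ol\O\times[0,T^*)$ and $u$ is not, there is a first time $t_0\in(0,T^*)$ at which $u(x_0,t_0)=U(x_0,t_0)$ for some $x_0\in\ol\O$. If $x_0\in\O$, then $(U-u)_t\le0\le\Delta(U-u)$ at $(x_0,t_0)$, contrary to (\ref{inside}). If $x_0\in\p\O$, then (\ref{normal}) and (\ref{bc}) give $\p_nU\le\p_nu\le\chi u^q=\chi U^q$ at $(x_0,t_0)$, contrary to (\ref{outside}).
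\end{proof}

To construct $\phi$, we recall three standard properties of a bounded $C^2$ domain. The positive constants $R$, $A$ and the function $\psi$ depend only on $\O$.
\begin{itemize}
\item[(G1)] For every $x\in\p\O$, the open ball $B_R(x-Rn(x))$ lies in $\O$.
\item[(G2)] $|\p\O\cap B_s(z)|\le As^{N-1}$ for all $z\in\R^N$ and $s>0$, and $|\p\O\cap B_s(x)|\ge s^{N-1}/A$ for all $x\in\p\O$ and $0<s\le R$.
\item[(G3)] There is a nonnegative $\psi\in C^2(\ol\O)$ with $\p_n\psi\ge1$ on $\p\O$.
\end{itemize}
The first two follow by covering $\p\O$ with finitely many $C^2$ graphs. For (G3), take $\psi=\delta(1-d/\delta)_+^3$ with $\delta$ small, where $d=\operatorname{dist}(\cdot,\p\O)$ is $C^2$ near $\p\O$ by \cite[Lemma 14.16]{GT}. If $\O$ is convex, a multiple of $|x-x_*|^2$ with $x_*\in\O$ will also do.

Given a length $r>0$, define for $s>0$
\[p(s)=\frac{2^NA\,s^{1-N}}{1+(s/r)^N},\qquad k(s)=\int_s^\infty p(\rho)\,d\rho.\]
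Thus $k$ is a multiple of the Newtonian kernel (the logarithmic kernel if $N=2$), damped beyond distance $r$. For a continuous function $g\ge0$ on $\p\O$, let
\[Vg(z)=\int_{\p\O}k(|z-y|)\,g(y)\,dS(y),\qquad z\in\ol\O.\]
The second lemma estimates the size, the Laplacian and the normal derivative of this potential. Norms of $g$ are taken on $\p\O$.

\begin{lemma}\label{potential}
Let $\alpha\in[0,\frac1{N-1})$ and $\sigma=1-(N-1)\alpha\in(0,1]$. Then $Vg\in C^2(\O)\cap C(\ol\O)$, and
\begin{align}
Vg&\le C\,\|g\|_1^\alpha\,\|g\|_\infty^{1-\alpha}\,r^\sigma &&\text{on }\ol\O,\label{size}\\
\Delta Vg&\le Kr^{-2}\,Vg &&\text{in }\O,\label{lap}\\
\p_nVg&\ge g-K\,Vg &&\text{on }\p\O,\label{flux}
\end{align}
where $C=C(N,\O,\alpha)$ and $K=4^N\max\{N,1/R\}$ are independent of $r$ and $g$.
\end{lemma}

\begin{proof}
\emph{Size.} By Fubini's theorem and (G2),
\be\label{balls}
Vg(z)=\int_0^\infty\bigg(\int_{\p\O\cap B_s(z)}g\,dS\bigg)p(s)\,ds
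\le\int_0^\infty\min\big\{\|g\|_1,\,A\|g\|_\infty s^{N-1}\big\}\,p(s)\,ds.\ee
This gives (\ref{size}), because $\min\{X,Y\}\le X^\alpha Y^{1-\alpha}$ and $\int_0^\infty\frac{s^{\sigma-1}}{1+(s/r)^N}\,ds=Cr^\sigma$.

Replacing $k(s)$ by the bounded continuous kernel $k(\max\{s,\delta\})$ removes the range $s<\delta$ from (\ref{balls}), which changes $Vg$ by at most $C\|g\|_\infty\delta$. So $Vg$ is a uniform limit of continuous functions on $\ol\O$. Inside $\O$ it is smooth and can be differentiated under the integral sign.

\emph{Laplacian.} Since $p$ is decreasing,
\be\label{doubling}
k(s)\ge s\,p(2s)\ge4^{-N}s\,p(s).\ee
Writing $s=|z-y|$, we obtain
\be\label{kernel lap}
\Delta_zk(|z-y|)=-s^{1-N}\big(s^{N-1}p(s)\big)'
=\frac{2^NAN\,r^{-N}}{\big(1+(s/r)^N\big)^2}\le\frac N{r^2}\,s\,p(s),\ee
where the last step uses $(s/r)^{N-2}\le1+(s/r)^N$. Together with (\ref{doubling}), this proves (\ref{lap}).

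\emph{Normal derivative.} Fix $x\in\p\O$, and put $n=n(x)$ and $z=x-hn$ with $0<h\le R/2$. For $y\in\p\O$, again write $s=|z-y|$. By (G1), $|y-z+(R-h)n|\ge R$. Squaring and rearranging gives
\[(y-z)\cdot n\ge\frac{h(2R-h)-s^2}{2(R-h)}\ge h-\frac{s^2}R.\]
Hence, by (\ref{doubling}),
\[n\cdot\nabla Vg(z)=\int_{\p\O}\frac{p(s)}s\,\big[(y-z)\cdot n\big]\,g(y)\,dS(y)
\ge h\int_{\p\O}\frac{p(s)}s\,g(y)\,dS(y)-K\,Vg(z).\]
In the last integral keep only $y\in B_h(x)$, where $s\le2h$. By (G2), the first term on the right is then at least
\[h\cdot\frac{p(2h)}{2h}\cdot\frac{h^{N-1}}A\inf_{\p\O\cap B_h(x)}g
=\frac1{1+(2h/r)^N}\inf_{\p\O\cap B_h(x)}g,\]
which tends to $g(x)$ as $h\to0^+$. Therefore $\liminf_{h\to0^+}n\cdot\nabla Vg(x-hn)\ge g(x)-K\,Vg(x)$. The mean value theorem along the normal now yields (\ref{flux}).
\end{proof}

\section{Lower bounds in general domains}\label{Sec proof}
\subsection{Main idea}
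As long as $u^{q-1}$ is at most a fixed multiple of $M_0^{q-1}$, the boundary condition is dominated by a linear one. This permits only exponential growth, at the rate $b\lambda$ in (\ref{U}). At that rate the $(q-1)$th power needs time $1/((q-1)b\lambda)$ to gain a factor $e$, which is the bound in Lemma \ref{comparison}.

For $\phi$ we take the potential of a density slightly larger than $\chi$, with a correction for the term $-KVg$ in (\ref{flux}). Its size is at most of order $|\Gamma_1|^\alpha r^\sigma$, and its Laplacian at most of order $|\Gamma_1|^\alpha r^{\sigma-2}$. So $r\le1$ should be as large as the constraint $\phi\le1/(qb)$ allows. This one choice produces both the minimum and the exponent in (\ref{bound}).

\subsection{Proof of Theorem \ref{main}}
\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Choose a continuous function $f$ on $\p\O$ such that
\be\label{f}
\chi<f\le2,\qquad\|f\|_1\le3|\Gamma_1|.\ee
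For instance, $f=2e^{-j\operatorname{dist}(\cdot,\Gamma_1)}$ works for large $j$, since its integral tends to $2|\ol\Gamma_1|=2|\Gamma_1|$. For $r\in(0,1]$, define
\[\phi=Vf+K\Big(\max_{\ol\O}Vf\Big)\psi.\]
By (\ref{flux}) and (G3), $\p_n\phi\ge f>\chi$. By (\ref{size}), (\ref{lap}), (\ref{f}) and $r\le1$, there is $C_1=C_1(N,\O,\alpha)\ge1$ such that
\[0<\phi\le C_1|\Gamma_1|^\alpha r^\sigma,\qquad
\Delta\phi\le\lambda:=C_1|\Gamma_1|^\alpha r^{\sigma-2}.\]
Now set $Y=M_0^{q-1}|\Gamma_1|^\alpha$ and determine $r\in(0,1]$ by
\[r^\sigma=\frac1{e^2C_1}\min\Big\{1,\frac1{qY}\Big\}.\]
Then $qb\phi\le e^2C_1qYr^\sigma\le1$, so Lemma \ref{comparison} applies and gives
\[T^*>\frac{r^{2-\sigma}}{e^2C_1(q-1)Y}
=\frac{(e^2C_1)^{-2/\sigma}}{(q-1)Y}\Big(\min\Big\{1,\frac1{qY}\Big\}\Big)^{\frac{2-\sigma}\sigma}.\]
Since $\frac{2-\sigma}{\sigma}=\frac{1+(N-1)\alpha}{1-(N-1)\alpha}$, this is (\ref{bound}).
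\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
To reach the optimal order, we correct the density instead of adding a multiple of $\psi$, as in the classical solution of the Neumann problem by layer potentials.

\begin{proof}[{\bf Proof of Theorem \ref{sharp}}]
All constants in this proof depend only on $N$ and $\O$. By (\ref{size}) with $\alpha=0$, we can fix $r=r(N,\O)\le1$ so that the potential of the constant density $1$ satisfies $K\,V1\le\frac12$. With $f$ as in (\ref{f}), the series $g=\sum_{j\ge0}(KV)^jf$ then converges uniformly on $\p\O$. Its sum is continuous and satisfies $f\le g\le4$ and $g=f+KVg$. By the symmetry of the kernel,
\[\|g\|_1=\|f\|_1+K\int_{\p\O}g\,V1\,dS\le3|\Gamma_1|+\tfrac12\|g\|_1,\]
so $\|g\|_1\le6|\Gamma_1|$.

Take $\phi=Vg>0$. By (\ref{flux}), $\p_n\phi\ge f>\chi$. By the exact formula in (\ref{kernel lap}),
\[\Delta\phi\le2^NANr^{-N}\|g\|_1\le\lambda:=C_2|\Gamma_1|.\]
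Finally, with $a=|\Gamma_1|$, (\ref{balls}) gives
\[\phi\le CI,\qquad I=\int_0^\infty\frac{\min\{1,as^{1-N}\}}{1+s^N}\,ds.\]
We claim that $I\le4\omega$; the corresponding bounds for the undamped potential are in \cite[Section 2.2]{YZ18}. If $N\ge3$, dropping the denominator and splitting at $s=\omega$ gives $I\le\omega+\frac{\omega}{N-2}$. If $N=2$, using $\min\{1,a/s\}\le2a/(a+s)$ and splitting at $s=1$ gives
\[I\le2a\ln\Big(1+\frac1a\Big)+\frac{2a}{1+a}\le4\omega.\]
Thus $\phi\le C_3\omega$, and $qb\phi\le1$ as soon as $qM_0^{q-1}\omega\le c:=1/(e^2C_3)$. Lemma \ref{comparison} then yields
\[T^*>\frac1{e^2C_2(q-1)M_0^{q-1}|\Gamma_1|}.\qedhere\]
\end{proof}

\end{document}
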